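\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Reg}{Reg}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The Rubin--Stark conjecture for tame multiquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rubin--Stark conjecture, formulated in 1996, is an integrality statement for higher derivatives of abelian $L$-functions at $s=0$. We prove it in every rank for all tamely ramified multiquadratic extensions of an arbitrary number field $F$, together with the predicted annihilation of class groups and the refined class number formula. For wildly ramified multiquadratic extensions we prove it up to a factor $2^{d}$ with $d\leq[F:\Q]/2$.
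\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conjecture of Rubin}

Let $K/F$ be a Galois extension of number fields with group $G\simeq(\Z/2\Z)^{m}$. Fix a finite set $S$ of places of $F$ which includes the infinite and the ramified places, and a finite set $T$ of places outside $S$. Let $U$ be the group of $S$-units of $K$ which are congruent to $1$ modulo every prime above $T$. We assume that $U$ is torsion-free. Let $X$ be the group of formal sums of degree zero of places of $K$ above $S$. Then
\[
\lambda:\R U\to\R X,\qquad u\mapsto-\sum_{w}\log|u|_{w}\cdot w
\]
is an isomorphism. Put $\Theta(s):=\sum_{\chi}L_{S,T}(s,\chi)e_{\chi}$, where $e_{\chi}$ is the idempotent of a character $\chi$ of $G$. Let $r\geq0$ be an integer such that
\[
\Theta^{(r)}:=\lim_{s\to0}s^{-r}\Theta(s)\in\R[G]
\]
exists. For $\phi=(\phi_{i})\in\Hom_{G}(U,\Z[G])^{r}$ and $x=(x_{j})\in X^{r}$, put
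\[
D(\phi,x):=\Theta^{(r)}\det\bigl(\phi_{i}(\lambda^{-1}x_{j})\bigr)_{1\leq i,j\leq r}\in\R[G].
\]

Write $S=\{v_{0},\dots,v_{r+n}\}$ and choose a place $w_{j}$ of $K$ above each $v_{j}$. We speak of the \emph{split case} when the places in $V:=\{v_{1},\dots,v_{r}\}$ split completely in $K$. They may be finite or infinite. In this case we put $x_{V}:=(w_{j}-w_{0})_{1\leq j\leq r}$. Then $D(\phi,x_{V})$ is the value of $\phi_{1}\wedge\dots\wedge\phi_{r}$ on the Rubin--Stark element $\Theta^{(r)}\bigwedge_{j=1}^{r}\lambda^{-1}(w_{j}-w_{0})$. Our main result is the following.

\begin{thm}[conjectured by Rubin in {\cite[Conjecture B$'$]{Ru}}]\label{thm:main1}
In the split case, if $K/F$ is tamely ramified, then
\[
D(\phi,x_{V})\in\Z[G]\qquad\text{for all }\phi.
\]
\end{thm}

Rubin proved his conjecture for quadratic extensions \cite{Ru}. It is also known when $K/\Q$ is abelian \cite{Bu}, and when $F$ is totally real and $K$ is a CM field \cite{DKS}. For multiquadratic extensions, the case $r=1$ was studied by Sands \cite{Sa1,Sa2}, who treated tame extensions, and by Dummit, Sands and Tangedal \cite{DST}. In higher rank, the general results of Sands \cite{Sa3}, Macias Castillo \cite{MC}, and Bullach and Macias Castillo \cite{BM} require $S$ to be large. Their condition has the shape
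\begin{equation}\label{eq:old}
\#S\geq r+m+1-t,
\end{equation}
where $t$ is the $2$-rank of a class group of $F$. Theorem \ref{thm:main1} has no such condition.

We obtain Theorem \ref{thm:main1} from a statement which allows wild ramification. For a place $v$ of $F$ and a place $w$ of $K$ above it, put
\[
A_{v}:=\ker(F_{v}^{\times}/F_{v}^{\times2}\to K_{w}^{\times}/K_{w}^{\times2}).
\]
Let $\rho_{v}$ be the rank of the Hilbert symbol restricted to $A_{v}$, and put
\[
\delta_{v}:=\dim A_{v}-\frac{\rho_{v}}{2}-1,\qquad
d:=\Bigl\lfloor\sum_{v\mid2}\max(0,\delta_{v})\Bigr\rfloor .
\]
In the split case, we also put $d_{V}:=\max(0,\lfloor\sum_{v\in S\setminus V}\delta_{v}\rfloor)$. We will see in Lemma \ref{lem:local} that $d_{V}\leq d\leq[F:\Q]/2$, and that $d=0$ if the decomposition groups of the places above $2$ are cyclic.

\begin{thm}\label{thm:main2}
For every multiquadratic extension $K/F$ and all $\phi$ and $x$,
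\[
2^{d}D(\phi,x)\in\Z[G].
\]
In the split case, the same holds with $d_{V}$ in place of $d$.
\end{thm}

The first assertion needs no split place, so it also applies in the setting of Emmons and Popescu \cite{EP}. When $d_{V}>0$ we only bound the denominator, and we do not prove Rubin's conjecture.

\subsection{Two refinements of the conjecture of Rubin}

In this subsection we consider the split case. For $W\subset S$, let $\Cl_{W}^{T}(K)$ be the ray class group of $K$ modulo the primes above $T$, divided by the classes of the primes above $W$. The following analogue of Brumer's conjecture is predicted by the leading term conjecture; see \cite{Bu2,BKS}.

\begin{thm}\label{thm:ann}
For all $\phi$ and all $v\in S\setminus V$, the element $2^{d_{V}}D(\phi,x_{V})$ annihilates $\Cl_{V\cup\{v\}}^{T}(K)$.
\end{thm}

Let $I$ be the augmentation ideal of $\Z[G]$ and put $h_{F}:=\#\Cl_{S}^{T}(F)$. Let $u_{1},\dots,u_{r+n}$ be a basis of $U^{G}$. Define $\phi_{i}^{G}:U^{G}\to\Z$ by $\phi_{i}(u)=\phi_{i}^{G}(u)\sum_{\sigma\in G}\sigma$. We denote by $\Reg(\phi)\in I^{n}$ the determinant of the square matrix of size $r+n$ whose $(i,j)$-entry is
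\[
\phi_{i}^{G}(u_{j})\quad(i\leq r),\qquad\qquad\rec_{v_{i}}(u_{j})-1\quad(i>r),
\]
where $\rec_{v}:F_{v}^{\times}\to G$ is the local reciprocity map.

\begin{thm}[conjectured by Burns, see \cite{Ha}]\label{thm:cnf}
If $d_{V}=0$ and $n\geq1$, then
\[
D(\phi,x_{V})\equiv h_{F}\Reg(\phi)\pmod{I^{n+1}}.
\]
\end{thm}

No sign is needed here, because $2I^{n}\subset I^{n+1}$. For $r=0$ this congruence is the conjecture of Gross \cite{Gr}, which Hirose proved for all abelian extensions of totally real fields \cite{Hi}. For $r>0$ it is a case of the conjecture of Mazur--Rubin \cite{MR} and Sano \cite{Sano}.

\subsection{The bordered determinant}

Fix a prime $p$. We compare $D=D(\phi,x)$ with an element $f\in\Z_{(p)}[G]$, defined as the determinant of the middle map of a Tate sequence bordered by $\phi$ and $x$. We have $D=\pm\gamma f$, where $\gamma$ does not depend on $\phi$ or $x$. The leading term conjecture asserts that $\gamma\in\Z_{(p)}[G]^{\times}$, and the deduction of Rubin's conjecture from this assertion is due to Burns \cite{Bu}; see also \cite{BKS}.

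We only use the weaker fact that each $\chi(\gamma)$ is a $p$-unit, which follows from the analytic class number formula. For $p=2$ we write
\[
\pm D=f+(\gamma-1)f.
\]
The first term is integral. The numbers $\chi(f)$ are divisible by $2^{g}$, where $g$ is computed from the number of generators of a certain module. A divisibility of this kind is the basis of \cite{Sa3,MC,BM}. The components of the second term are divisible by $2^{g+1}$, so $D$ is integral once $m\leq g+1$. For tame extensions, Hilbert's reciprocity law gives exactly this inequality.

\subsection{The outline of the proof}

The argument consists of the following steps.
\begin{enumerate}
\item We construct a map $\psi:P\to P'$ of projective $\Z[G]$-modules which records the units and the class numbers of all intermediate fields (Section \ref{sec:tate}).
\item Using (i), we define $\gamma$, $f$ and $g$, and prove the properties stated above (Section \ref{sec:det}).
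\item We prove that $m\leq g+1+d$, and that $m\leq g+1+d_{V}$ in the split case (Section \ref{sec:hilbert}).
\item Steps (ii) and (iii) give Theorems \ref{thm:main1} and \ref{thm:main2}.
\item We apply (iv) in rank $r+1$, with one more finite split place, to obtain Theorem \ref{thm:ann}.
\item Steps (ii) and (iii) also give $D\in I^{n}$. This reduces Theorem \ref{thm:cnf} to quadratic extensions, where it follows from genus theory.
\end{enumerate}
The last three steps are carried out in Section \ref{sec:proof}.

\subsection{Setting and notation}

We write $\R M$ for $\R\otimes M$ and $G_{v}$ for the decomposition group at $v$. We put
\[
m_{0}:=\dim_{\F_{2}}G/\langle G_{v}\mid v\in S\rangle .
\]
For a subgroup $H$ of $G$, we put $N_{H}:=\sum_{\sigma\in H}\sigma$, and we write $M^{H}$ and $M_{H}$ for invariants and coinvariants. For $E=K^{H}$, the objects $U_{E}$, $X_{E}$, $\lambda_{E}$ and $D_{E}$ are defined as above for the extension $E/F$. Thus $U_{E}=U^{H}$. We put $h_{E}:=\#\Cl_{S}^{T}(E)$ and $R_{E}:=|\det\lambda_{E}|$, where the determinant is taken in $\Z$-bases of $U_{E}$ and $X_{E}$.

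There is a natural isomorphism $\Hom_{G}(M,\Z[G])\simeq\Hom(M,\Z)$. Hence every $G$-lattice is reflexive over $\Z[G]$. Moreover, if $M\subset M'$ are $G$-lattices and $M'/M$ is torsion-free, then every $G$-homomorphism from $M$ to a free $\Z[G]$-module extends to $M'$. We use these two facts freely.

\section{$L$-functions and regulators}

For a character $\chi$ of $G$, we have by definition
\[
L_{S,T}(s,\chi)=\prod_{v\notin S}(1-\chi(\sigma_{v})Nv^{-s})^{-1}\prod_{v\in T}(1-\chi(\sigma_{v})Nv^{1-s}),
\]
where $\sigma_{v}$ is the Frobenius element. By \cite[Proposition I.3.4]{Ta}, its order of vanishing at $s=0$ is
\begin{equation}\label{eq:order}
r(\chi)=\dim e_{\chi}\R X=
\begin{cases}
\#\{v\in S\mid\chi(G_{v})=1\} & \chi\neq1\\
\#S-1 & \chi=1.
\end{cases}
\end{equation}
Our assumption on $r$ means that $r\leq r(\chi)$ for all $\chi$. Let $L^{*}(\chi)$ be the leading coefficient at $s=0$, and put $\Theta^{*}:=\sum_{\chi}L^{*}(\chi)e_{\chi}$. The $(S,T)$-version of the class number formula \cite[\S1]{Gr} for $E=K^{H}$ states that
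\begin{equation}\label{eq:acnf}
\prod_{\chi(H)=1}L^{*}(\chi)=\pm h_{E}R_{E}.
\end{equation}

Let $j_{E}:X_{E}\to X^{H}$ be the injection induced by $w|_{E}\mapsto N_{H}w$. For $u\in U_{E}$ and $w'=w|_{E}$, we have $|u|_{w}=|u|_{w'}^{[K_{w}:E_{w'}]}$. Hence
\begin{equation}\label{eq:lambdaE}
\lambda|_{\R U_{E}}=j_{E}\circ\lambda_{E}.
\end{equation}
We denote by $\phi_{i}^{H}$ the composite of $\phi_{i}:U^{H}\to N_{H}\Z[G]$ with the isomorphism $N_{H}\Z[G]\simeq\Z[G/H]$ which sends $N_{H}$ to $1$.

\begin{lem}\label{lem:descent}
The image of $D(\phi,x)$ in $\R[G/H]$ is $D_{E}(\phi^{H},x|_{E})$.
\end{lem}

\begin{proof}
The image of $\Theta(s)$ is the corresponding function for $E/F$. By \eqref{eq:lambdaE}, we have $\lambda_{E}^{-1}(x_{j}|_{E})=N_{H}\lambda^{-1}x_{j}$. Hence $\phi_{i}^{H}(\lambda_{E}^{-1}(x_{j}|_{E}))$ is the image of $\phi_{i}(\lambda^{-1}x_{j})$.
\end{proof}

\section{The map $\psi$}\label{sec:tate}

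The construction in this section is a standard variant of the Tate sequence; compare \cite{RW} and \cite[\S2]{BKS}. We include it in order to have the precise statement that we need.

Put $\kappa:=\prod_{w}(\mathcal{O}_{K}/w)^{\times}$, where $w$ runs over the primes above $T$. Since these primes are unramified, $\kappa$ is cohomologically trivial. Let $K_{T}^{\times}\subset K^{\times}$ be the group of elements congruent to $1$ modulo all primes above $T$.

\begin{lem}\label{lem:H90}
Let $E=K^{H}$. Then $H^{1}(H,K_{T}^{\times})=0$, and $\hat{H}^{0}(H,K_{T}^{\times})\to\hat{H}^{0}(H,K^{\times})$ is injective. Moreover
\[
H^{1}(H,U)\simeq\ker(\Cl_{S}^{T}(E)\to\Cl_{S}^{T}(K)).
\]
\end{lem}

\begin{proof}
Let $B\subset K^{\times}$ be the group of elements which are units at all primes above $T$. Since $B/K_{T}^{\times}\simeq\kappa$, the modules $K_{T}^{\times}$ and $B$ have the same Tate cohomology. The quotient $K^{\times}/B$ is the permutation module on the primes above $T$. Its $\hat{H}^{-1}$ vanishes, and $E^{\times}$ maps onto its $H$-invariants because $T$ is unramified. Together with Hilbert's Theorem 90, this gives the first two claims.

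Let $\mathcal{D}$ be the group of divisors of $K$ supported outside $S\cup T$, and put $\mathcal{P}:=K_{T}^{\times}/U\subset\mathcal{D}$. By the first claim, $H^{1}(H,U)=\coker(E_{T}^{\times}\to\mathcal{P}^{H})$. Since $\mathcal{D}^{H}$ is the group of divisors of $E$ supported outside $S\cup T$, the last claim follows.
\end{proof}

\begin{prop}\label{prop:psi}
There exist an exact sequence of $\Z[G]$-modules
\[
0\to U\to P\xrightarrow{\psi}P'\to\nabla\to0
\]
and a surjection $\nabla\to X$ with the following properties.
\begin{enumerate}
\item $P$ and $P'$ are finitely generated and projective.
\item For every $E=K^{H}$, the composite $\nabla_{H}\to X_{H}\to X_{E}$ is surjective and its kernel has order $h_{E}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Chebotarev's theorem, we can add to $S$ finitely many primes outside $T$ which split completely in $K$ so that the resulting set $S'$ satisfies $\Cl_{S'}^{T}(K)=0$. Let $U'$ and $X'$ be the analogues of $U$ and $X$ for $S'$, and let $Y$ be the free abelian group on the primes above $S'\setminus S$. Then $Y$ is a free $\Z[G]$-module and $X'\simeq X\oplus Y$. Moreover $\mathcal{O}_{K,S'}$ has class number one and $\mathcal{O}_{K,S'}^{\times}/U'\simeq\kappa$.

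By Tate's theorem \cite[\S II.5]{Ta}, there is a class in $\Ext_{G}^{2}(X',\mathcal{O}_{K,S'}^{\times})$ which induces isomorphisms $\hat{H}^{i}(H,X')\simeq\hat{H}^{i+2}(H,\mathcal{O}_{K,S'}^{\times})$ for all $i$ and $H$. Since $Y$ is free, $X$ is a lattice and $\kappa$ is cohomologically trivial, it comes from a class in $\Ext_{G}^{2}(X,U')$ with the same property. We represent this class by an exact sequence
\begin{equation}\label{eq:tate}
0\to U'\to P\xrightarrow{\psi_{0}}Q\to X\to0
\end{equation}
with $Q$ finitely generated and free. Then $P$ is torsion-free and cohomologically trivial, hence projective. Extend the divisor map $U'\to Y$ to $\psi_{1}:P\to Y$, and put
\[
P':=Q\oplus Y,\qquad\psi:=(\psi_{0},\psi_{1}),\qquad\nabla:=\coker\psi.
\]
Then $\ker\psi=U$, and $Q\to X$ induces a surjection $\nabla\to X$.

It remains to prove (ii). For a projective module, $N_{H}$ identifies coinvariants with invariants. Hence $\coker(\psi^{H})\simeq\nabla_{H}$ and $\coker(\psi_{0}^{H})\simeq X_{H}$, and we have an exact sequence
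\[
U'^{H}\to Y^{H}\to\nabla_{H}\to X_{H}\to0.
\]
The first arrow is the divisor map of $E$, so its cokernel is $\ker(\Cl_{S}^{T}(E)\to\Cl_{S'}^{T}(E))$. The map $X_{H}\to X_{E}$ is surjective, and its composite with the injection $j_{E}$ is $N_{H}$. Thus its kernel is
\[
\hat{H}^{-1}(H,X)\simeq H^{1}(H,U')\simeq\Cl_{S'}^{T}(E),
\]
by \eqref{eq:tate} and by Lemma \ref{lem:H90} applied to $S'$. The product of the orders of these two groups is $h_{E}$.
\end{proof}

\begin{defn}
We put $g:=\dim_{\F_{2}}(\nabla_{G}\otimes\F_{2})-r$.
\end{defn}

\begin{lem}\label{lem:g}
We have $g\geq n+m_{0}$. If $h_{F}$ is even, then $g\geq n+1$.
\end{lem}

\begin{proof}
The homology sequence of $0\to X\to\bigoplus_{v\in S}\Z[G/G_{v}]\to\Z\to0$ gives an exact sequence
\[
\bigoplus_{v\in S}G_{v}\to G\to X_{G}\to X_{F}\to0.
\]
Hence $X_{G}\simeq\Z^{r+n}\oplus\F_{2}^{m_{0}}$. This is a quotient of $\nabla_{G}$, which proves the first claim. By Proposition \ref{prop:psi}, $\nabla_{G}$ is the direct sum of $\Z^{r+n}$ and a group of order $h_{F}$. This proves the second claim.
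\end{proof}

\section{The bordered determinant}\label{sec:det}

In this section we fix a prime $p$ and put $\Lambda:=\Z_{(p)}[G]$. By Swan's theorem, the localizations $P_{(p)}$ and $P'_{(p)}$ are free over $\Lambda$. They have the same rank, since $\R U\simeq\R X$. We fix a basis of each, and we take determinants in these bases.

\subsection{Definition of $\gamma$}

Choose an $\R[G]$-linear retraction $\pi:\R P\to\R U$ and an $\R[G]$-linear section $\iota:\R X\to\R P'$. Then
\[
\Psi:=\psi+\iota\lambda\pi:\R P\to\R P'
\]
is an isomorphism.

\begin{defn}
We put $\gamma:=\Theta^{*}/\det_{\R[G]}\Psi\in\R[G]^{\times}$.
\end{defn}

The next proposition is a form of Tate's theorem on characters with rational values \cite[\S II.6]{Ta}.

\begin{prop}\label{prop:gamma}
We have $\chi(\gamma)\in\Z_{(p)}^{\times}$ for every character $\chi$ of $G$.
\end{prop}

\begin{proof}
Let $E=K^{H}$. By Proposition \ref{prop:psi}, the map $\psi^{H}:P^{H}\to P'^{H}$ has kernel $U_{E}$, and its cokernel has torsion subgroup of order $h_{E}$ and torsion-free quotient $X_{E}$. The natural map $P'^{H}\to X^{H}$ is the composite of this quotient map with $j_{E}$, since both send $N_{H}y$ to $N_{H}$ times the image of $y$ in $X$. Therefore, by \eqref{eq:lambdaE}, the determinant of $\Psi:\R P^{H}\to\R P'^{H}$ in $\Z$-bases of $P^{H}$ and $P'^{H}$ is $\pm h_{E}R_{E}$.

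On the other hand, $N_{H}$ takes our fixed bases to $\Z_{(p)}[G/H]$-bases of $P_{(p)}^{H}$ and $P_{(p)}'^{H}$. So the same determinant equals $\prod_{\chi(H)=1}\chi(\det\Psi)$ up to a factor in $\Z_{(p)}^{\times}$. By \eqref{eq:acnf}, we obtain
\[
\prod_{\chi(H)=1}\chi(\gamma)\in\Z_{(p)}^{\times}.
\]
The case $H=G$ proves the claim for the trivial character. The case $H=\ker\chi$ then proves it for $\chi\neq1$.
\end{proof}

\subsection{Definition of $f$}

Extend $\phi:U\to\Z[G]^{r}$ to $\tilde{\phi}:P\to\Z[G]^{r}$. Let $\tilde{x}:\Z[G]^{r}\to P'$ be a homomorphism which sends the $j$-th basis vector to a lift of $x_{j}$.

\begin{defn}
We denote by $f\in\Lambda$ the determinant of
\[
M:=\begin{pmatrix}\psi & \tilde{x}\\ \tilde{\phi} & 0\end{pmatrix}:P_{(p)}\oplus\Lambda^{r}\to P'_{(p)}\oplus\Lambda^{r}.
\]
\end{defn}

\begin{prop}\label{prop:Df}
We have $D(\phi,x)=(-1)^{r}\gamma f$.
\end{prop}

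\begin{proof}
Fix $\chi$. With respect to the decomposition $e_{\chi}\ker\pi\oplus e_{\chi}\R U\oplus\R^{r}$, the $\chi$-component of $(\Psi^{-1}\oplus1)\circ M$ has the form
\[
\begin{pmatrix}1 & 0 & *\\ 0 & 0 & \lambda^{-1}x\\ * & \phi & 0\end{pmatrix}.
\]
If $r(\chi)>r$, then the $r(\chi)$ middle columns are linearly dependent, so $\chi(f)=0$. In this case $\chi(\Theta^{(r)})=0$ as well. If $r(\chi)=r$, then
\[
\chi(f)/\chi(\det\Psi)=(-1)^{r}\chi\bigl(\det(\phi_{i}(\lambda^{-1}x_{j}))\bigr)
\]
and $\chi(\Theta^{(r)})=\chi(\Theta^{*})$. In both cases the two sides have the same $\chi$-component.
\end{proof}

\begin{prop}\label{prop:div}
Let $p=2$. Then $f\in I^{n}\Lambda$, and
\[
(\gamma-1)f\in\sum_{\chi}\Z_{(2)}\cdot2^{g+1}e_{\chi}.
\]
\end{prop}

\begin{proof}
The cokernel of $M$ maps onto a quotient of $\nabla_{(2)}$ by $r$ elements. Hence the reduction of $M$ modulo $I$, which is a matrix over $\Z_{(2)}$, has corank at least $\operatorname{rank}\nabla_{G}-r=n$. After row operations over $\Z_{(2)}$, we may therefore assume that $n$ rows of $M$ have entries in $I\Lambda$. Thus $f\in I^{n}\Lambda$.

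For the same reason, the reduction of $M$ modulo $(2,I)$ has corank at least $g$. This reduction is also the reduction of $\chi(M)$ modulo $2$, for every $\chi$. Hence $2^{g}$ divides $\chi(f)$. Finally $\chi(\gamma)-1\in2\Z_{(2)}$ by Proposition \ref{prop:gamma}.
\end{proof}

\section{Hilbert symbols}\label{sec:hilbert}

In this section we bound $m$ in terms of $g$. We use the isotropy of global classes under the sum of the local Hilbert symbols, which is familiar from the study of unit signatures \cite{AF}. We regard the Hilbert symbol $(\,,\,)_{v}$ as a non-degenerate symmetric $\F_{2}$-bilinear form on $F_{v}^{\times}/F_{v}^{\times2}$.

\subsection{The local invariants}

\begin{lem}\label{lem:local}
We have $\delta_{v}\leq[F_{v}:\Q_{2}]/2$ for $v\mid2$, and $\delta_{v}\leq0$ for all other $v$. If $G_{v}$ is cyclic, then $\delta_{v}\leq0$. Consequently $d_{V}\leq d\leq[F:\Q]/2$, and $d=0$ when $K/F$ is tamely ramified.
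\end{lem}

\begin{proof}
Put $b:=\dim F_{v}^{\times}/F_{v}^{\times2}$. The radical of the form on $A_{v}$ is contained in $A_{v}^{\perp}$. Hence $\dim A_{v}-\rho_{v}\leq b-\dim A_{v}$, that is, $\delta_{v}\leq b/2-1$. We have $b=2+[F_{v}:\Q_{2}]$ for $v\mid2$, and $b\leq2$ otherwise. This proves the first claim. By Kummer theory $A_{v}$ is dual to $G_{v}$, which gives the second claim. If $K/F$ is tame, then the places above $2$ are unramified, so their decomposition groups are cyclic.
\end{proof}

\subsection{The global inequality}

Put $A:=\ker(F^{\times}/F^{\times2}\to K^{\times}/K^{\times2})$. Kummer theory identifies $A$ with the character group of $G$, and the map $A\to A_{v}$ with restriction to $G_{v}$. Let $\bar{A}$ be the image of $A$ in $\bigoplus_{v\in S}A_{v}$. Then
\begin{equation}\label{eq:k}
\dim\bar{A}=m-m_{0}.
\end{equation}
For $J\subset S$, we put $\bar{A}_{J}:=\bar{A}\cap\bigoplus_{v\in J}A_{v}$.

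\begin{lem}\label{lem:iso}
For all $J\subset S$, we have $\dim\bar{A}_{J}\leq\#J+\sum_{v\in J}\delta_{v}$.
\end{lem}

\begin{proof}
Let $a,a'\in A$ and $v\notin S$. Then $F_{v}(\sqrt{a})/F_{v}$ is unramified and $a'$ has even valuation at $v$, so $(a,a')_{v}=0$. By the reciprocity law, $\sum_{v\in S}(a,a')_{v}=0$. Hence $Z:=\bar{A}_{J}$ is a totally isotropic subspace of the orthogonal sum $W:=\bigoplus_{v\in J}A_{v}$.

The form on $W$ has rank $\rho:=\sum_{v\in J}\rho_{v}$. The radical of $W$ has dimension $\dim W-\rho$, and the image of $Z$ modulo the radical has dimension at most $\rho/2$. Thus
\[
\dim Z\leq\dim W-\frac{\rho}{2}=\sum_{v\in J}(1+\delta_{v}).\qedhere
\]
\end{proof}

We need the following form of Rado's theorem.

\begin{lem}\label{lem:rado}
Let $(B_{v})_{v\in S}$ be finite subsets of a vector space, and let $t\geq0$ be an integer. Assume that, for every $J\subset S$, the span of $\bigcup_{v\notin J}B_{v}$ has dimension at least $t-\#J$. Then one can choose linearly independent vectors $\ell_{v}\in B_{v}$ for $t$ distinct indices $v$.
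\end{lem}

\begin{proof}
For $t=\#S$ this is the theorem of Rado \cite{Ra}. In general, the case $J=S$ shows that $t\leq\#S$. Enlarge the space by $\#S-t$ new basis vectors, add all of them to each $B_{v}$, and apply Rado's theorem. At least $t$ of the chosen vectors are not new.
\end{proof}

\begin{prop}\label{prop:ineq}
We have $m\leq g+1+d$. In the split case, we have $m\leq g+1+d_{V}$.
\end{prop}

\begin{proof}
Put $k:=\dim\bar{A}$. By \eqref{eq:k} and Lemma \ref{lem:g}, it suffices to prove $k\leq n+1+d$ and $k\leq n+1+d_{V}$ respectively.

In the split case $\bar{A}=\bar{A}_{S\setminus V}$ and $\#(S\setminus V)=n+1$. So the claim follows from Lemma \ref{lem:iso}.

In the general case we may assume that $t:=k-d$ is positive. Let $B_{v}$ be the set of linear forms on $\bar{A}$ which factor through $A_{v}$. The span of $\bigcup_{v\notin J}B_{v}$ is the annihilator of $\bar{A}_{J}$. By Lemmas \ref{lem:local} and \ref{lem:iso}, its dimension is
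\[
k-\dim\bar{A}_{J}\geq t-\#J.
\]
Let $\ell_{v}$ be the $t$ linear forms given by Lemma \ref{lem:rado}. They are independent, so some $a\in\bar{A}$ satisfies $\ell_{v}(a)=1$ for all of them. A lift of $a$ to $A$ is a character $\chi\neq1$ which is non-trivial on $G_{v}$ for at least $t$ places $v\in S$. By \eqref{eq:order}, we get $r\leq r(\chi)\leq\#S-t$. Thus $t\leq n+1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
Let $d'$ denote $d_{V}$ in the split case and $d$ otherwise. It is enough to show that $2^{d'}D(\phi,x)\in\Lambda=\Z_{(p)}[G]$ for each prime $p$. By Proposition \ref{prop:Df}, we may replace $D(\phi,x)$ by $\gamma f$.

If $p$ is odd, then $\Lambda$ contains all the $e_{\chi}$. Hence $\gamma\in\Lambda$ by Proposition \ref{prop:gamma}.

Let $p=2$. We have $2^{m}e_{\chi}\in\Z[G]$, and $d'+g+1\geq m$ by Proposition \ref{prop:ineq}. Hence Proposition \ref{prop:div} gives $2^{d'}(\gamma-1)f\in\Lambda$. Since $f\in\Lambda$, we obtain $2^{d'}\gamma f\in\Lambda$. This proves Theorem \ref{thm:main2}. Theorem \ref{thm:main1} follows by Lemma \ref{lem:local}.
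\end{proof}

The next argument is Rubin's method of adding a split prime \cite[\S5]{Ru}.

\begin{proof}[Proof of Theorem \ref{thm:ann}]
Every class in $\Cl_{V\cup\{v\}}^{T}(K)$ contains a prime $\mathfrak{P}$ lying above a prime $\mathfrak{p}\notin S\cup T$ which splits completely in $K$. Put $S':=S\cup\{\mathfrak{p}\}$ and $V':=V\cup\{\mathfrak{p}\}$, and mark the objects attached to $S'$ with a prime. Then
\[
d_{V'}=d_{V},\qquad\Theta'^{(r+1)}=\log N\mathfrak{p}\cdot\Theta^{(r)},\qquad x_{V'}=(x_{V},\mathfrak{P}-w_{0}).
\]
Extend each $\phi_{i}$ to $U'$. Expansion along the last row gives an element $\alpha\in\Theta^{(r)}\R U'$ such that
\[
\varphi(\alpha)=2^{d_{V}}D'((\phi_{1},\dots,\phi_{r},\varphi),x_{V'})\qquad\text{for all }\varphi\in\Hom_{G}(U',\Z[G]).
\]
These values lie in $\Z[G]$ by Theorem \ref{thm:main2}. Since $U'$ is reflexive, $\alpha\in U'$.

Now take $\varphi(u):=\sum_{\sigma\in G}\ord_{\sigma\mathfrak{P}}(u)\sigma$. The part of $\lambda'(u)$ above $\mathfrak{p}$ is $\log N\mathfrak{p}\cdot\varphi(u)\mathfrak{P}$. So the last row of the matrix defining $D'$ is $(0,\dots,0,1/\log N\mathfrak{p})$, and we get $\varphi(\alpha)=2^{d_{V}}D(\phi,x_{V})$. Thus the divisor of $\alpha$ agrees with $2^{d_{V}}D(\phi,x_{V})\mathfrak{P}$ outside $S$.

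If $n=0$, then $S=V\cup\{v\}$ and the proof is complete. Let $n\geq1$. By \eqref{eq:order}, a character $\chi$ with $\chi(\Theta^{(r)})\neq0$ is non-trivial on the decomposition group of every place in $S\setminus V$. Hence $\Theta^{(r)}$ kills every divisor supported above $S\setminus V$. It follows that the divisor of $\alpha$ has no component above $S\setminus V$, as required.
\end{proof}

For Theorem \ref{thm:cnf} we need two lemmas.

\begin{lem}\label{lem:aug}
Let $n\geq1$.
\begin{enumerate}
\item We have $2I^{n}\subset I^{n+1}$.
\item If $\chi\neq1$ and $j\geq m$, then $2^{j}e_{\chi}\in I^{j}$.
\item If $y\in I^{n}$ and $2^{n+1}$ divides $\chi(y)$ for all $\chi\neq1$, then $y\in I^{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity $(1-\sigma)^{2}=2(1-\sigma)$ gives (i). For (ii), choose a basis $\sigma_{1},\dots,\sigma_{m}$ of $G$ such that $\chi(\sigma_{i})=-1$ for all $i$. Then $2^{m}e_{\chi}=\prod_{i}(1-\sigma_{i})\in I^{m}$, and we apply (i).

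For (iii), take any basis of $G$ and put $t_{J}:=\prod_{i\in J}(1-\sigma_{i})$. The same identity shows that
\[
y\equiv\sum_{1\leq\#J\leq n}c_{J}2^{n-\#J}t_{J}\pmod{I^{n+1}}
\]
with $c_{J}\in\{0,1\}$. Suppose that some $c_{J}$ is $1$, and take a minimal such $J$. Let $\chi$ be the character with $\chi(\sigma_{i})=-1$ exactly for $i\in J$. Then $\chi(y)\equiv2^{n}\pmod{2^{n+1}}$, which contradicts the assumption.
\end{proof}

The quadratic case of Theorem \ref{thm:cnf} is known \cite{Ha,Bu}. We recall a proof, which follows Rubin's computation in \cite[\S3]{Ru}.

\begin{lem}\label{lem:quad}
In the split case, assume that $G=\{1,\sigma\}$ has order $2$ and that $n\geq1$. Let $\chi$ be the non-trivial character. Then
\[
\chi(D(\phi,x_{V}))\equiv h_{F}\,\chi(\Reg(\phi))\pmod{2^{n+1}}.
\]
\end{lem}

\begin{proof}
Put $D:=D(\phi,x_{V})$. Regard $\rec_{v}$ as a map to $\F_{2}$, and put
\[
\beta:=(\rec_{v_{r+1}},\dots,\rec_{v_{r+n}}):U_{F}\to\F_{2}^{n}.
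\]
Then $2^{-n}\chi(\Reg(\phi))$ reduces modulo $2$ to the determinant of $(\phi^{G},\beta)$ on $U_{F}\otimes\F_{2}$. By the reciprocity law, $\sum_{v\in S\setminus V}\rec_{v}=0$ on $U_{F}$.

Suppose that a place in $S\setminus V$ splits in $K$. Then the components of $\beta$ are linearly dependent, and $\chi(D)=0$ by \eqref{eq:order}. So the congruence holds. If $h_{F}$ is even, then $2^{n+1}$ divides $\chi(f)$ by Lemma \ref{lem:g} and the proof of Proposition \ref{prop:div}. Hence it divides $\chi(D)$, and again the congruence holds.

We may therefore assume that $h_{F}$ is odd and that no place in $S\setminus V$ splits. Then $X\simeq\Z[G]^{r}\oplus\Z^{n}$, with generators $x_{j}=w_{j}-w_{0}$ for $1\leq j\leq r+n$. By Lemma \ref{lem:H90}, we have $H^{1}(G,U)=0$. The classification of $\Z[G]$-lattices thus gives
\[
U=\bigoplus_{i=1}^{r}\Z[G]y_{i}\oplus\bigoplus_{j=1}^{n}\Z z_{j}.
\]
The elements $N_{G}y_{i}$ and $z_{j}$ form a basis of $U_{F}$. The elements $N_{G}x_{i}$ ($i\leq r$) and $2x_{j}$ ($j>r$) form a basis of $j_{F}(X_{F})$. By \eqref{eq:lambdaE} it follows that $R_{K}=2^{n}R_{F}|R^{-}|$, where $R^{-}$ is the determinant of $\lambda$ in the bases $(e_{\chi}y_{i})$ and $(e_{\chi}x_{i})_{i\leq r}$. Hence \eqref{eq:acnf} yields
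\[
\chi(D)=\pm2^{n}\frac{h_{K}}{h_{F}}\det\bigl(\chi(\phi_{i}(y_{j}))\bigr).
\]
We have $\chi(\phi_{i}(y_{j}))\equiv\phi_{i}^{G}(N_{G}y_{j})\pmod2$ and $\beta(N_{G}y_{j})=0$. So it remains to show that $h_{K}$ is odd if and only if $\beta$ is injective on $\hat{H}^{0}(G,U)=\bigoplus_{j}\F_{2}z_{j}$.

Let $\mathcal{P}\subset\mathcal{D}$ be as in the proof of Lemma \ref{lem:H90}. Since $H^{1}(G,\mathcal{D})=0$, there is an exact sequence
\[
\Cl_{S}^{T}(F)\to\Cl_{S}^{T}(K)^{G}\to H^{1}(G,\mathcal{P})\to0.
\]
A non-trivial $2$-group with an action of $G$ has non-trivial invariants. Hence $h_{K}$ is odd if and only if $H^{1}(G,\mathcal{P})=0$. By Lemma \ref{lem:H90} and periodicity,
\[
H^{1}(G,\mathcal{P})\simeq\ker(\hat{H}^{0}(G,U)\to\hat{H}^{0}(G,K^{\times})).
\]
By Hasse's norm theorem and the reciprocity law, this is the kernel of $\beta$ on $\hat{H}^{0}(G,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cnf}]
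Put $D:=D(\phi,x_{V})$, which lies in $\Z[G]$ by Theorem \ref{thm:main2}. Take $p=2$. By Proposition \ref{prop:div}, $f\in I^{n}\Lambda$. In particular the trivial character vanishes on $(\gamma-1)f$. Since $g+1\geq m$ and $g\geq n$, Proposition \ref{prop:div} and Lemma \ref{lem:aug} (ii) give
\[
(\gamma-1)f\in I^{g+1}\Lambda\subset I^{n+1}\Lambda .
\]
Thus $D\in I^{n}\Lambda$. By Lemma \ref{lem:aug} (i), $\Z[G]/I^{n}$ has no torsion of odd order. Hence $D\in I^{n}$.

Put $y:=D-h_{F}\Reg(\phi)\in I^{n}$. Let $\chi\neq1$ and $H:=\ker\chi$. By Lemma \ref{lem:descent}, the image of $y$ in $\Z[G/H]$ is the corresponding element for the quadratic extension $K^{H}/F$ and for $\phi^{H}$. So $2^{n+1}$ divides $\chi(y)$ by Lemma \ref{lem:quad}. Lemma \ref{lem:aug} (iii) now shows that $y\in I^{n+1}$.
\end{proof}

\section{An example}

Let $F$ be any number field. Choose totally positive elements $\pi_{1},\dots,\pi_{m}$ which are congruent to $1$ modulo $4$ and generate distinct prime ideals, and put $K:=F(\sqrt{\pi_{1}},\dots,\sqrt{\pi_{m}})$. Let $V$ be the set of infinite places, and put $S:=V\cup\{(\pi_{1}),\dots,(\pi_{m})\}$. Then $K/F$ is tame, so $d_{V}=0$. Here $\#S=r+m$, so \eqref{eq:old} fails whenever $h_{F}$ is odd.

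In this situation the individual components $e_{\chi}D$ need not be integral. This can already be seen over $\Q$. Let $K=\Q(\sqrt{5},\sqrt{13})\subset\R$, $S=\{5,\infty,13\}$, $V=\{\infty\}$ and $T=\{3\}$. The quadratic subfields have class numbers $1$, $1$, $2$ and fundamental units
\[
\epsilon_{5}=\frac{1+\sqrt{5}}{2},\qquad\epsilon_{13}=\frac{3+\sqrt{13}}{2},\qquad\epsilon_{65}=8+\sqrt{65}.
\]
The corresponding derivatives $L_{S,T}'(0,\chi)$ are
\[
8\log\epsilon_{5},\qquad-4\log\epsilon_{13},\qquad8\log\epsilon_{65}.
\]
Since $\lambda(\epsilon)=-4\log\epsilon\cdot e_{\chi}w_{1}$ for each of these units, the components of the Rubin--Stark element are $\epsilon_{5}^{-2}$, $\epsilon_{13}$ and $\epsilon_{65}^{-2}$. Modulo $3$ we have
\[
\epsilon_{5}^{2}\equiv-\sqrt{5},\qquad\epsilon_{13}\equiv-\sqrt{13},\qquad\epsilon_{65}^{2}\equiv\sqrt{65}.
\]
So none of the three components lies in $\pm U$. Their product does, because
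\[
-\epsilon_{5}^{-2}\epsilon_{13}\epsilon_{65}^{-2}\equiv1\pmod3.
\]
In the proof of Theorem \ref{thm:main1}, this cancellation between different characters comes from the integrality of $f$.

\end{document}
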